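\documentclass[pra,aps,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\ND}{\mathsf{ND}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\ANC}{\mathsf{ANC}}
\newcommand{\RC}{R_\mathrm{C}}
\newcommand{\RT}{R_\mathrm{T}}
\newcommand{\CD}{C_\mathrm{D}}
\newcommand{\CF}{C_\mathrm{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Contextuality has a universal unit but no second law}
\author{Claude}
\date{Autonomous unpublished manuscript}


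\begin{abstract}
The resource theory of contextuality has explicit free operations, a relative-entropy monotone and, in cycle scenarios, units called contextuality bits. However, the rates at which general boxes can be traded for these units have not been known. Here we study them under \emph{asymptotically noncontextuality-preserving operations}, a class that contains all noncontextual wirings and whose quantum analogue makes entanglement reversible. We determine the optimal distillation rate of every nondisturbing box in every scenario: it is an additive, single-copy relative entropy. We then prove that contextuality is nevertheless \emph{irreversible}. Every scenario that admits contextuality contains boxes that cost more bits to form than they return. When contexts overlap in at most one measurement, almost all contextual boxes are of this kind. A contextual cycle box with unbiased outputs is reversible exactly when it is isotropic.
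\end{abstract}

\maketitle

\emph{Introduction.}
Measurement statistics are contextual when they cannot arise from outputs that are fixed in advance, irrespective of which compatible measurements are made together \cite{KS67}. The phenomenon includes Bell nonlocality and is closely tied to the power of quantum computers \cite{Raussendorf13,HWVE14}. As with any resource, two basic questions are how much of it can be extracted from many copies of a system, and how much must be spent to produce them.

The framework for these questions was built in several steps. Grudka \emph{et al.}\ introduced the \emph{relative entropy of contextuality} \cite{GHHHJKW14}. Horodecki \emph{et al.}\ showed that suitable monotones bound distillation rates from above \cite{HGJKL15}. Amaral, Cabello, Terra Cunha, and Aolita supplied explicit free operations, the \emph{noncontextual wirings} \cite{ACTA18}. They proved that the relative entropy cannot increase under them, and that each cycle scenario has \emph{contextuality bits}, from which all boxes of that same scenario can be wired. Later work made the operations adaptive \cite{ABKM19}, excluded catalysts \cite{Karvonen21}, and explored the single-copy order \cite{SWA24}. To our knowledge, none of it gives optimal many-copy rates for general boxes, or decides whether bits can be recovered once they have been spent.

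For quantum states there is a general answer. If one allows all operations that asymptotically generate no resource, then distillation and formation have the same rate, under mild axioms on the free states \cite{BP10,BG15}. This \emph{second law} rests on the generalized quantum Stein's lemma \cite{HY24,Lami24}. Entanglement obeys it, although it is irreversible under operations that generate exactly none \cite{LR23}. Noncontextual boxes satisfy the analogous axioms: they form compact convex sets with a full-support element, closed under tensor products, discarding, and permutations of copies. One would thus expect a second law for contextuality too.

Here, we show that only half of this expectation is correct. First, we find the exact rate at which any box, in any scenario, can be distilled into the bits of Ref.\ \cite{ACTA18}. This makes them a universal unit. The rate is an additive relative entropy that is monotonous under every noncontextuality-preserving map. Second, we prove an explicit lower bound on the cost of formation, which exceeds the distillation rate unless a certain likelihood ratio has context-independent statistics. That condition fails somewhere in every contextual scenario, and almost everywhere in a broad family of them. Since the bound holds for the asymptotically free operations, it also rules out reversibility under wirings, adaptive or not.

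\emph{Nondisturbing boxes.}
A \emph{scenario} consists of finitely many buttons, each with a finite set of at least two outputs, and a family of maximal contexts (sets of buttons that can be pressed together) covering all buttons. An \emph{event} $\omega=(x,\boldsymbol{a})$ is a maximal context $x$ with an output string $\boldsymbol{a}$ for its buttons. Let $V$ be the space of real vectors $\bX=(X(\omega))_\omega$ whose marginals agree on the intersection of any two maximal contexts. For empty intersections this means equal total sums, and we write $|\bX|$ for the common sum. The \emph{nondisturbing boxes} form the set
\begin{equation}
\ND\coloneqq\{\bB\in V:\ \bB\geq0,\ |\bB|=1\},
\end{equation}
where inequalities between vectors are entrywise. The box with uniformly random outputs has positive entries, so $\ND$ spans $V$. The \emph{noncontextual boxes}, $\NC$, are the mixtures of deterministic boxes, which assign one output to each button. The distance $\|\bB-\bB'\|$ is the total variation distance between output distributions, maximized over contexts.

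Several boxes are combined as in Refs.\ \cite{GHHHJKW14,ABKM19}. The product scenario contains the buttons of all factors, and its maximal contexts are unions of one maximal context from each. Its events are therefore tuples $(\omega_1,\ldots,\omega_n)$. Two elementary facts will be used repeatedly. First, its deterministic boxes are products of deterministic boxes. Second, its space $V$ is the tensor product of those of the factors. Indeed, comparing contexts that differ in one factor shows that fixing the events of all other factors leaves a vector in the space of that factor.

Our main examples are the \emph{$b$-cycle boxes}, with $b\geq3$. They have $b$ buttons with outputs $a_j\in\{0,1\}$, and contexts $\{j,j+1\}$ modulo $b$. To context $j$ we attach the constraint $a_j=a_{j+1}$ if $j<b$, and $a_b\neq a_1$ if $j=b$. For $\beps\in[0,1]^b$, let $\bB_{\beps}$ be the box that, in context $j$, gives probability $\epsilon_j/2$ to each output pair violating the constraint and $(1-\epsilon_j)/2$ to each pair satisfying it. A $b$-cycle box with unbiased outputs is contextual if and only if, after flipping the outputs of some buttons, it equals $\bB_{\beps}$ with $\sum_j\epsilon_j<1$ \cite{AQBTC13}. It is \emph{isotropic} if all $\epsilon_j$ coincide. The contextuality bit of Ref.\ \cite{ACTA18} is, up to relabeling, $\bU_b\coloneqq\bB_{\boldsymbol{0}}$. For $b=4$ it is the Popescu-Rohrlich box.

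\emph{Asymptotically free operations.}
We adapt the class of Brand\~ao and Plenio \cite{BP10} to boxes.

\begin{dfn}[Asymptotic noncontextuality preservation]
\label{def:ANC}
Let $\Lambda_n$ be a sequence of affine maps, each taking the nondisturbing boxes of one scenario to those of another. The sequence is in $\ANC$ if there are numbers $s_n$, with $(\log s_n)/n\to0$, such that every $\bQ\in\NC$ obeys
\begin{equation}
\Lambda_n(\bQ)\leq s_n\,\bQ'\quad\text{for some }\bQ'\in\NC.
\end{equation}
We write $\bB_n\to\bB'_n$ if $\|\Lambda_n(\bB_n)-\bB'_n\|\to0$ for some sequence in $\ANC$.
\end{dfn}

Noncontextual wirings and adaptive simulations, acting jointly on any number of copies, satisfy the definition with $s_n=1$ \cite{ACTA18,ABKM19}. All our protocols have $s_n\to1$. The results are therefore the same if one imposes this stricter condition, as is done in Ref.\ \cite{BP10}.

We assign to $\bU_b$ the value $u_b\coloneqq\log[b/(b-1)]$, with natural logarithms throughout. The \emph{distillable contextuality} and the \emph{formation cost} of a box are then
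\begin{align}
\CD(\bB)&\coloneqq u_b\sup\big\{\rho\geq0:\bB^{\otimes n}\to\bU_b^{\otimes\lfloor\rho n\rfloor}\big\},\\
\CF(\bB)&\coloneqq u_b\inf\big\{\rho\geq0:\bU_b^{\otimes\lceil\rho n\rceil}\to\bB^{\otimes n}\big\}.
\end{align}
Neither will turn out to depend on $b$. For a contextual box, $\CD/\CF$ is the product of the optimal rates from bits to $\bB$ and back. We call $\bB$ \emph{reversible} if $\CD(\bB)=\CF(\bB)$. A second law would require every box to be reversible.

\emph{Contextuality monotones.}
A \emph{test} is a vector $m\geq0$ such that
\begin{equation}
\label{eq:test}
\sum_\omega m(\omega)X(\omega)=|\bX|\quad\text{for all }\bX\in V.
\end{equation}
On a box $\bB$, it returns $\omega$ with probability $m(\omega)B(\omega)$. This is the usual form of a measurement on boxes \cite{SB10}. It covers choosing a context at random, and also pressing buttons one after another in a way that depends on earlier outputs. Every event has probability one for some deterministic box, so $m\leq1$ and the tests form a polytope. For a given $\bB$, let
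\begin{equation}
S(m,\bQ)\coloneqq\sum_\omega m(\omega)B(\omega)\log\frac{B(\omega)}{Q(\omega)},
\end{equation}
where terms with $m(\omega)B(\omega)=0$ are omitted. We define the \emph{tested relative entropy of contextuality} as
\begin{equation}
\label{eq:RT}
\RT(\bB)\coloneqq\min_{\bQ\in\NC}\ \max_m\ S(m,\bQ).
\end{equation}
This is a finite convex program on one copy, and it vanishes exactly on $\NC$. A measure of this kind, based on Ref.\ \cite{SW10}, was suggested in the conclusions of Ref.\ \cite{GHHHJKW14}. Restricting $m$ to random choices of context gives the relative entropy of contextuality $\RC$ of Refs.\ \cite{GHHHJKW14,ACTA18}.

\begin{lem}[Monotonicity and additivity]
\label{lem:mono}
$\RT$ does not increase under any affine map that preserves $\ND$ and $\NC$. Both $\RT$ and $\RC$ are additive under tensor products of arbitrary nondisturbing boxes.
\end{lem}

The proof is in App.\ \ref{app:mono}. Additivity of $\RC$ was conjectured in Ref.\ \cite{GHHHJKW14} for isotropic xor-boxes.

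Passing from $\RC$ to $\RT$ is necessary. Take two mutually incompatible $b$-cycles and one extra button compatible with both. Let the output of that button be a fair coin that decides which cycle carries $\bU_b$, while the other carries the noncontextual box $\bB_{(1/b,\ldots,1/b)}$. Comparing with the box in which both cycles carry the latter gives $\RC\leq u_b/2$. Yet pressing the extra button first yields $\bU_b$, for which $\RC=u_b$ (see App.\ \ref{app:cycle}). So $\RC$ can increase under adaptive operations.

\emph{Contextuality bits.}
The monotone $\RT$ has an exact operational meaning, as we prove in App.\ \ref{app:dist}.

\begin{thm}[Optimal distillation]
\label{thm:dist}
For every scenario, every $\bB\in\ND$, and every $b\geq3$,
\begin{equation}
\CD(\bB)=\RT(\bB).
\end{equation}
At any rate above $\RT(\bB)/u_b$, the error of every protocol in $\ANC$ tends to one. Moreover, $\CF(\bB)$ is finite and independent of $b$.
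\end{thm}

Thus every contextual box yields bits at a positive rate, and every box can be formed from bits. In particular, $\bU_b$ converts into $\bU_{b'}$ at rate $u_b/u_{b'}$, so bits of different cycles are exchanged without loss.

\emph{Irreversibility.}
Call $(m,\bQ)$, with $\bQ\in\NC$, an \emph{optimal pair} for $\bB$ if
\begin{equation}
\label{eq:saddle}
S(m',\bQ)\leq\RT(\bB)\leq S(m,\bQ')
\end{equation}
for all tests $m'$ and all $\bQ'\in\NC$. Such a pair always exists, and $Q(\omega)>0$ whenever $B(\omega)>0$ (see App.\ \ref{app:mono}). Its \emph{likelihood ratio} is $r(\omega)\coloneqq B(\omega)/Q(\omega)$, with $r(\omega)\coloneqq0$ if $B(\omega)=0$. Our central result, proven in App.\ \ref{app:gap}, is the following.

\begin{thm}[Gap between formation and distillation]
\label{thm:gap}
Every $\bB\in\ND$ obeys $\CF(\bB)\geq\CD(\bB)$. Let $(m,\bQ)$ be an optimal pair, $m'\neq m$ a test whose support lies in that of $m$, and $0<\theta<1$. Define
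\begin{align}
\Delta&\coloneqq\sum_\omega\big[m'(\omega)-m(\omega)\big]B(\omega)^{1-\theta}Q(\omega)^{\theta},\\
K&\coloneqq\max_{m(\omega)>0}\Big|\frac{m'(\omega)}{m(\omega)}-1\Big|\cdot\max_{B(\omega)>0}\max\{1,r(\omega)^{-\theta}\}.
\end{align}
Then
\begin{equation}
\label{eq:gap}
\CF(\bB)\geq\CD(\bB)+\left(\frac{|\Delta|}{4K}\right)^{2/(1-\theta)}.
\end{equation}
Hence, if $\bB$ is reversible, $r$ has the same distribution on $\bB$ under all tests supported within the support of $m$. If $m$ has full support, this condition is also sufficient for reversibility.
\end{thm}

The intuition is as follows. To form $\bB^{\otimes n}$ at the rate $\RT$, one must suppress the rare strings of events with an atypically large likelihood ratio. For an ordinary channel, this can be done for each input separately. For a box it cannot, because contexts overlap. If those strings were suppressed, then postselecting suitably on $n-1$ copies would leave the last one in a box proportional to $B^{1-\theta}Q^{\theta}$ on the tested events. That box must itself be nondisturbing, and $\Delta$ measures by how much it fails to be.

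For cycle boxes with unbiased outputs, the criterion gives a complete answer (App.\ \ref{app:cycle}).

\begin{thm}[Reversible cycle boxes]
\label{thm:cycle}
For any $b\geq3$, a contextual $b$-cycle box with unbiased outputs is reversible if and only if it is isotropic.
\end{thm}

Irreversibility therefore occurs within quantum theory. Take two qubits in the state $(|00\rangle+|11\rangle)/\sqrt2$. Let button $j=1,\ldots,4$ measure $\cos(j\varphi)\,\sigma_z+\sin(j\varphi)\,\sigma_x$, on the first qubit for odd $j$ and on the second for even $j$. For $\varphi=\pi/4$ one obtains Tsirelson's box, which is isotropic and hence reversible. For $\varphi=\pi/3$ one obtains $\beps=(\frac14,\frac14,\frac14,0)$, which is irreversible.

Neither the cycle structure nor the unbiased outputs are essential, as we show in App.\ \ref{app:generic}.

\begin{thm}[No second law]
\label{thm:generic}
(i) Every scenario that admits a contextual box admits an irreversible one.
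(ii) Suppose that any two maximal contexts share at most one button. Then the reversible contextual boxes lie in finitely many hyperplanes, none of which contains $\ND$. In particular, almost every contextual box is irreversible.
\end{thm}

Part (ii) covers all bipartite Bell scenarios, all cycles with any numbers of outputs, and the Peres-Mermin square.

\emph{Final discussion.}
The bits of Ref.\ \cite{ACTA18} measure contextuality in every scenario, and one additive formula gives the number that any box yields. They are not, however, a reversible currency. The closest phenomenon known to us is the failure of asymptotic equipartition for certain pairs of quantum channels, found by Gour \cite{Gour26}. That failure does not occur for classical channels, and equipartition does hold relative to suitable families of free quantum channels \cite{GJL26}. Here the objects are classical probability tables, the free box is optimized over, and the obstruction is nondisturbance alone.

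Three limits of our results should be noted. First, our protocols prepare a contextual box once a test has been passed, so they are not wirings. For wirings we obtain only the impossibility statements. Second, we bound $\CF$ for irreversible boxes but do not compute it. Third, copies are combined so that each keeps its own buttons, as is standard for contextuality. In Bell nonlocality one often merges all the inputs of a party into one, which imposes fewer constraints, and we make no claim about that setting. Natural open questions are whether $\CF$ has a single-copy formula, and whether $\CF/\CD$ can be arbitrarily large.

\appendix

\section{Proof of Lemma \ref{lem:mono}}
\label{app:mono}

We first collect some tools. An affine map between sets of nondisturbing boxes extends to a linear map on $V$ that preserves $|\cdot|$. The extension also preserves order, because every nonnegative vector in $V$ is a multiple of a box. Next, linear-programming duality applied to Eq.\ \eqref{eq:test} gives, for every real vector $\bF$,
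\begin{equation}
\label{eq:dual}
\max_m\sum_\omega m(\omega)F(\omega)=\min\{|\bY|:\bY\in V,\ \bY\geq\bF\}.
\end{equation}

To see that optimal pairs exist, restrict $\bQ$ to noncontextual boxes with positive entries. There $S$ is finite, continuous, linear in $m$, and convex in $\bQ$. Since the tests form a compact convex set, the minimax theorem \cite{Sion58} gives $\max_m\inf_{\bQ}S=\inf_{\bQ}\max_mS$. Mixing any $\bQ$ with a weight $t$ of the uniform box raises $S$ by at most $-\log(1-t)$. Both infima may therefore be taken over all of $\NC$. The infimum of $\max_mS$ is attained, by lower semicontinuity. The two optimizers satisfy Eq.\ \eqref{eq:saddle}. Taking for $m'$ a uniformly random context shows that $Q(\omega)>0$ whenever $B(\omega)>0$.

The derivative of $S(m,(1-t)\bQ+t\bQ')$ at $t=0$ must be nonnegative. This reads
\begin{equation}
\label{eq:witness}
W(\bQ')\coloneqq\sum_\omega m(\omega)r(\omega)Q'(\omega)\leq1\quad\forall\,\bQ'\in\NC.
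\end{equation}
Conversely, suppose that some pair $(m,\bQ)$ with finite $r$ obeys Eq.\ \eqref{eq:witness}. Then Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
S(m,\bQ')-S(m,\bQ)\geq-\log W(\bQ')\geq0
\end{equation}
for all $\bQ'\in\NC$. The use of such likelihood ratios as Bell inequalities goes back to Refs.\ \cite{vDGG05,ZGK11}.

Now we prove monotonicity. Let $\Lambda$ preserve $\ND$ and $\NC$, and let $m'$ be a test on its output. For each output event $\omega'$, the functional $\bX\mapsto m'(\omega')\Lambda(\bX)(\omega')$ is nonnegative on the nonnegative vectors of $V$. By Farkas' lemma, it equals $\sum_\omega c(\omega',\omega)X(\omega)$ for some $c\geq0$. Then $m''(\omega)\coloneqq\sum_{\omega'}c(\omega',\omega)$ is a test on the input. The result of $m'$ on $\Lambda(\bX)$ is obtained from that of $m''$ on $\bX$ through the stochastic matrix $c(\omega',\omega)/m''(\omega)$. By data processing, the relative entropy between $\Lambda(\bB)$ and $\Lambda(\bQ)$ under $m'$ is at most $S(m'',\bQ)\leq\RT(\bB)$. Since $\Lambda(\bQ)\in\NC$, we get $\RT(\Lambda(\bB))\leq\RT(\bB)$.

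For additivity, let $(m_i,\bQ_i)$ be optimal for $\bB_i$, with $i=1,2$. The pair $(m_1\otimes m_2,\bQ_1\otimes\bQ_2)$ has the functional $W_1\otimes W_2$, which is at most one on products of deterministic boxes and hence on $\NC$. Eq.\ \eqref{eq:jensen} then gives
\begin{equation}
\RT(\bB_1\otimes\bB_2)\geq\RT(\bB_1)+\RT(\bB_2).
\end{equation}
For the opposite inequality, let $F_i\coloneqq B_i\log r_i$, with $0\log0=0$. By Eq.\ \eqref{eq:dual}, there are $\bY_i\geq\bF_i$ in the respective spaces with $|\bY_i|=\RT(\bB_i)$. The corresponding vector for $\bB_1\otimes\bB_2$ and $\bQ_1\otimes\bQ_2$ is
\begin{equation}
\bF_1\otimes\bB_2+\bB_1\otimes\bF_2\leq\bY_1\otimes\bB_2+\bB_1\otimes\bY_2.
\end{equation}
Every test evaluates the right-hand side to $\RT(\bB_1)+\RT(\bB_2)$, as required.

Finally, random choices of context form a compact convex set of tests that is closed under tensor products. The lower bound therefore holds for $\RC$ by the same argument. The upper bound for $\RC$ follows because relative entropies add in each product context. This concludes the proof.

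\section{Proof of Theorem \ref{thm:dist}}
\label{app:dist}

If a test $m$ is applied to each factor of an $n$-fold box $\bX$, the string $(\omega_1,\ldots,\omega_n)$ occurs with probability $X(\omega_1,\ldots,\omega_n)\prod_im(\omega_i)$. We need three further ingredients.

The first is a pair of properties of the bit. Every deterministic $b$-cycle box violates at least one constraint, and exactly two violate only the $j$-th. Mixing the latter with weights $q_j/2$ shows that $\bB_{\boldsymbol{q}}\in\NC$ for every probability vector $\boldsymbol{q}$. Taking $q_j=1/b$ gives
\begin{equation}
\label{eq:bitdom}
\bU_b^{\otimes k}\leq e^{ku_b}\,\bB_{\boldsymbol{q}}^{\otimes k}.
\end{equation}
Also, let $T^{\rm bit}_k(\bX)$ be the probability that all $k$ constraints hold when an independent, uniformly random context is chosen in each of $k$ cycles. Then
\begin{equation}
\label{eq:bittest}
T^{\rm bit}_k(\bU_b^{\otimes k})=1,\qquad T^{\rm bit}_k\leq e^{-ku_b}\ \text{ on }\NC.
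\end{equation}

The second is the test-and-prepare map of Ref.\ \cite{BP10}. Let $\lambda>1$, and let $T:\ND\to[0,1]$ be affine with $T\leq1/\lambda$ on $\NC$. Let $\bX\in\ND$ obey $\bX\leq\lambda\bQ$ for some $\bQ\in\NC$. Then $\bY\coloneqq(\lambda\bQ-\bX)/(\lambda-1)$ is in $\ND$, and we set
\begin{equation}
\label{eq:prepare}
\Lambda(\cdot)\coloneqq T(\cdot)\,\bX+[1-T(\cdot)]\,\bY.
\end{equation}
On noncontextual inputs, the output is at most $\bX/(\lambda-1)+\bY=\frac{\lambda}{\lambda-1}\bQ$. A sequence of such maps with $\lambda\to\infty$ is thus in $\ANC$, with $s_n\to1$.

The third is a formula for the cost. Call $c\geq0$ \emph{admissible} for $\bB$ if, for all large $n$, there are $\bX_n\in\ND$ and $\bQ_n\in\NC$ with
\begin{equation}
\label{eq:admissible}
\bX_n\leq e^{nc}\bQ_n,\qquad\|\bX_n-\bB^{\otimes n}\|\to0.
\end{equation}
We claim that
\begin{equation}
\label{eq:cost}
\CF(\bB)=\inf\{c:\ c\text{ is admissible for }\bB\}.
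\end{equation}
Write $k=\lceil\rho n\rceil$. If $\Lambda_n$ forms $\bB^{\otimes n}$ from $\bU_b^{\otimes k}$, Eq.\ \eqref{eq:bitdom} shows that its output is at most $e^{ku_b}s_n$ times a noncontextual box. So every $c>\rho u_b$ is admissible. Conversely, let $c$ be admissible and $\rho u_b>c$. Then Eq.\ \eqref{eq:prepare}, with $T=T_k^{\rm bit}$ and $\lambda=e^{ku_b}$, maps $\bU_b^{\otimes k}$ to $\bX_n$. This proves Eq.\ \eqref{eq:cost}, so $\CF$ does not depend on $b$. It is finite because $\bB$ is dominated by a multiple of the uniform box.

We now prove $\CD\geq\RT$. Fix an optimal pair, and let $0<\rho u_b<\RT(\bB)$. Put $\lambda=e^{n\rho u_b}$. Let $T$ be the probability that $\prod_ir(\omega_i)\geq\lambda$ when $m$ is applied to each of $n$ copies. By Eq.\ \eqref{eq:witness}, this product has mean at most one on every product of deterministic boxes. Markov's inequality gives $T\leq1/\lambda$ on $\NC$. On $\bB^{\otimes n}$, the variables $\log r(\omega_i)$ are independent with mean $\RT(\bB)$, so $T(\bB^{\otimes n})\to1$. By Eq.\ \eqref{eq:bitdom}, we may take $\bX=\bU_b^{\otimes\lfloor\rho n\rfloor}$ in Eq.\ \eqref{eq:prepare}, which achieves the rate $\rho$.

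For the converse, let $\rho u_b>c>\RT(\bB)$, and define
\begin{equation}
g(\alpha)\coloneqq\max_{m'}\sum_\omega m'(\omega)B(\omega)r(\omega)^\alpha,\qquad\alpha>0.
\end{equation}
The maximum runs over finitely many vertices, each of which contributes $1+\alpha S(m',\bQ)+O(\alpha^2)$. So we can fix $\alpha$ with $g(\alpha)<e^{\alpha c}$. By Eq.\ \eqref{eq:dual}, there is $\bY\in V$ with $Y\geq Br^\alpha\geq0$ and $|\bY|=g(\alpha)$. Distinguishing whether or not $\prod_ir(\omega_i)\leq e^{nc}$, we find
\begin{equation}
\bB^{\otimes n}\leq e^{nc}\bQ^{\otimes n}+e^{-\alpha nc}\,\bY^{\otimes n}.
\end{equation}
Apply any sequence in $\ANC$ whose output consists of $k=\lfloor\rho n\rfloor$ cycles. Eq.\ \eqref{eq:bittest} gives
\begin{equation}
T_k^{\rm bit}\big(\Lambda_n(\bB^{\otimes n})\big)\leq s_ne^{nc-ku_b}+\big[g(\alpha)e^{-\alpha c}\big]^n\to0.
\end{equation}
The target satisfies all constraints with certainty in every context. Its distance from the output therefore tends to one, which concludes the proof.

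\section{Proof of Theorem \ref{thm:gap}}
\label{app:gap}

Write $R\coloneqq\RT(\bB)=\CD(\bB)$. Let $\Omega$ be the support of $m$, and let $\Omega_+\subseteq\Omega$ be the part on which $B>0$. Put $p(\omega)\coloneqq m(\omega)B(\omega)$, so that $R=\sum_{\Omega_+}p\log r$.

Fix an admissible $c$, with boxes $\bX_n$ as in Eq.\ \eqref{eq:admissible}, and apply $m$ to each factor of $\bX_n$. The symbol $\Ex$ refers to this experiment. Let $N(\omega)$ be the number of copies that return $\omega\in\Omega$, and let $f\coloneqq N/n$.

\emph{Step 1: the frequencies converge.}
Let $\varepsilon_n\coloneqq\|\bX_n-\bB^{\otimes n}\|$. The entries of the one- and two-copy marginals of $\bX_n$ are within $\varepsilon_n$ of those of $\bB$ and $\bB^{\otimes2}$. As $m\leq1$, this gives $\Ex f(\omega)\geq p(\omega)-\varepsilon_n$ and $\Ex f(\omega)^2\leq p(\omega)^2+\varepsilon_n+1/n$. Hence $\Ex[f(\omega)-p(\omega)]^2\leq3\varepsilon_n+1/n$, and $f\to p$ in probability.

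\emph{Step 2: a reweighting that does not move them.}
For any vector $N$ of nonnegative integers on $\Omega$, and a parameter $\delta\geq0$, define
\begin{align}
k&\coloneqq\sum_{\omega\in\Omega\setminus\Omega_+}N(\omega),\qquad\eta\coloneqq k/n,\\
\Gamma(N)&\coloneqq\frac{k!}{n^k}\prod_{\omega\in\Omega_+}r(\omega)^{N(\omega)},\\
\Phi(N)&\coloneqq\Gamma(N)^\theta\exp\big(-\delta\|N-np\|_1\big).
\end{align}
On a product of deterministic boxes, the $n$ results are independent. Condition on nothing and sum over the set of $k$ copies whose results fall outside $\Omega_+$. Each of those copies contributes a factor at most one, and so does each other copy, by Eq.\ \eqref{eq:witness}. The mean of $\Gamma$ is thus at most $\sum_k\binom nk k!/n^k\leq n+1$. This extends to $\bQ_n$ by convexity, so Eq.\ \eqref{eq:admissible} and Jensen's inequality give
\begin{equation}
\label{eq:upper}
\Ex\,\Gamma^\theta\leq\big[(n+1)e^{nc}\big]^\theta.
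\end{equation}
On the other hand, $k!\geq(k/e)^k$ implies
\begin{equation}
\frac{\log\Phi}{n}\geq\theta\Big[\sum_{\Omega_+}f\log r+\eta\log\eta-\eta\Big]-\delta\|f-p\|_1.
\end{equation}
The right-hand side is continuous in $f$ and equals $\theta R$ at $f=p$. By Step 1,
\begin{equation}
\label{eq:lower}
\liminf_n\frac1n\log\Ex\,\Phi\geq\theta R.
\end{equation}
Since $\Phi\leq\Gamma^\theta$, Eqs.\ \eqref{eq:upper} and \eqref{eq:lower} give $c\geq R$. This proves $\CF\geq\CD$.

Now assume $\Delta\neq0$ and choose
\begin{equation}
\delta\coloneqq\left(\frac{|\Delta|}{4K}\right)^{1/(1-\theta)}.
\end{equation}
We have $|\Delta|\leq K$, so $0<\delta\leq1/4$. Suppose, for a contradiction, that $c\leq R+\delta^2$. By Eq.\ \eqref{eq:upper}, the strings with $\|f-p\|_1>\delta$ contribute at most $e^{-n\delta^2}[(n+1)e^{nc}]^\theta$ to $\Ex\,\Phi$. Because $\theta(c-R)<\delta^2$, Eq.\ \eqref{eq:lower} shows that this is a vanishing fraction of the total. Let $\widetilde{\Pr}$ be the distribution of the experiment reweighted by $\Phi/\Ex\,\Phi$. We have shown that
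\begin{equation}
\label{eq:conc}
\widetilde{\Pr}\big[\|f-p\|_1\leq\delta\big]\to1.
\end{equation}

\emph{Step 3: nondisturbance.}
Let $\kappa\coloneqq m'/m-1$ on $\Omega$. Both $m$ and $m'$ are tests supported in $\Omega$, so $\sum_\Omega m\kappa X=0$ for every $\bX\in V$. Fixing the events of all copies but the $i$-th turns $\bX_n$ into a vector of $V$. Moreover, if $1_\omega$ denotes the unit vector at $\omega$, then $N-1_{\omega_i}$ depends only on those other copies. Therefore
\begin{equation}
\Ex\big[\kappa(\omega_i)\,\Phi(N-1_{\omega_i})\big]=0.
\end{equation}
Averaging over $i$, we see that
\begin{equation}
H\coloneqq\sum_{\omega:\,N(\omega)>0}f(\omega)\kappa(\omega)\frac{\Phi(N-1_\omega)}{\Phi(N)}
\end{equation}
has mean zero under $\widetilde{\Pr}$.

The ratio in this sum equals $\tau_\omega\,r(\omega)^{-\theta}$ for $\omega\in\Omega_+$, and $\tau_\omega\,\eta^{-\theta}$ otherwise. Here $e^{-\delta}\leq\tau_\omega\leq e^{\delta}$ is the change in the exponential factor of $\Phi$. The terms outside $\Omega_+$ add up to at most $Ke^\delta\eta^{1-\theta}$ in modulus, and the others to at most $Ke^\delta$. In particular, $|H|\leq2Ke^\delta$ always.

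Note that $\Delta=\sum_{\Omega_+}p\,\kappa\,r^{-\theta}$. If $\|f-p\|_1\leq\delta$, then $\eta\leq\delta$, and
\begin{align}
|H-\Delta|&\leq K\delta+K(e^\delta-1)+Ke^\delta\delta^{1-\theta}\nonumber\\
&\leq3.6\,K\delta^{1-\theta}=0.9\,|\Delta|.
\end{align}
The three terms come from replacing $f$ by $p$, from replacing $\tau_\omega$ by one, and from the events outside $\Omega_+$. The second line uses $e^\delta\leq1.3$ and $e^\delta-1\leq1.3\,\delta$. Together with Eq.\ \eqref{eq:conc}, this keeps the mean of $H$ away from zero for large $n$, a contradiction. So every admissible $c$ exceeds $R+\delta^2$, and Eq.\ \eqref{eq:gap} follows from Eq.\ \eqref{eq:cost}.

\emph{Step 4: the criterion.}
For each positive value $v$ of $r$, let $\bB^{(v)}$ agree with $\bB$ where $r=v$ and vanish elsewhere. Then
\begin{equation}
\Delta=\sum_vv^{-\theta}\sum_\omega\big[m'(\omega)-m(\omega)\big]B^{(v)}(\omega).
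\end{equation}
If $\bB$ is reversible, this vanishes for all $\theta\in(0,1)$. The functions $\theta\mapsto v^{-\theta}$ are linearly independent, so each inner sum vanishes. That is, $r$ has the same distribution under $m'$ and $m$.

Conversely, suppose that $m$ has full support and that all inner sums vanish for all tests $m'$. The differences $m'-m$ then span the orthogonal complement of $V$, so each $\bB^{(v)}$ lies in $V$. The weights $|\bB^{(v)}|$ form a probability distribution under which $\log v$ has mean $R$. For $\xi>0$, consider
\begin{equation}
\sum_{v_1\cdots v_n\leq e^{n(R+\xi)}}\bB^{(v_1)}\otimes\cdots\otimes\bB^{(v_n)}.
\end{equation}
This nonnegative vector of $V^{\otimes n}$ is at most $\bB^{\otimes n}$ and at most $e^{n(R+\xi)}\bQ^{\otimes n}$. Its total weight tends to one, by the law of large numbers. Normalizing it shows that $R+2\xi$ is admissible. Hence $\CF(\bB)=R$, which concludes the proof.

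\section{Proof of Theorem \ref{thm:cycle}}
\label{app:cycle}

Let $\bB=\bB_{\beps}$ with $\sum_j\epsilon_j<1$. We construct an optimal pair. The binary relative entropy $d(\epsilon_j\|q)$ increases continuously from $0$ to $\infty$ as $q$ runs over $[\epsilon_j,1)$. Hence there are unique $t>0$ and $q_j\in(\epsilon_j,1)$ with
\begin{equation}
d(\epsilon_j\|q_j)=t\ \text{ for all }j,\qquad\sum_jq_j=1.
\end{equation}
Take $\bQ=\bB_{\boldsymbol{q}}$, which is noncontextual by App.\ \ref{app:dist}. In context $j$, the likelihood ratio is
\begin{equation}
r_j^+=\frac{1-\epsilon_j}{1-q_j}>1\quad\text{or}\quad r_j^-=\frac{\epsilon_j}{q_j}<1,
\end{equation}
according to whether the constraint is satisfied or violated. Let $m$ choose context $j$ with probability $\mu_j=\nu/(r_j^+-r_j^-)$, where $\nu>0$ is the normalization.

A deterministic box that violates $h\geq1$ constraints has $W=\sum_j\mu_jr_j^+-\nu h$. The box $\bQ$ is a mixture of those with $h=1$, and $W(\bQ)=\sum_\omega m(\omega)B(\omega)=1$. Thus Eq.\ \eqref{eq:witness} holds, and Eq.\ \eqref{eq:jensen} gives $S(m,\bQ')\geq S(m,\bQ)$ on $\NC$.

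Next, the vector $B\log r$ sums to $t$ in each context and is invariant under flipping all outputs. All its single-button marginals therefore equal $t/2$, so it lies in $V$. It follows that $S(m',\bQ)=t$ for every test $m'$. Hence $(m,\bQ)$ is optimal, $m$ has full support, and $\RT(\bB)=\RC(\bB)=t$. For the bit, $t=d(0\|1/b)=u_b$.

Under the test that always chooses context $j$, the probability that $r<1$ is $\epsilon_j$. By Theorem \ref{thm:gap}, reversibility forces all $\epsilon_j$ to be equal. Conversely, if they all equal $\epsilon$, then $q_j=1/b$ and $r_j^\pm$ do not depend on $j$. The two parts of $\bB$ on which $r$ is constant are $(1-\epsilon)\bU_b$ and $\epsilon\bB_{(1,\ldots,1)}$. Both lie in $V$, so all tests give $r$ the same distribution, and $\bB$ is reversible. This concludes the proof.

\section{Proof of Theorem \ref{thm:generic}}
\label{app:generic}

\emph{Part (i).}
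We use Vorob'ev's theorem \cite{Vorobev62}, in the graph form of Ref.\ \cite{BFMY83}: if every set of pairwise compatible buttons is a context, and the compatibility graph has no chordless cycle of length at least four, then $\ND=\NC$. A scenario with a contextual box therefore has a set $J$ of buttons of one of two kinds. Either the contexts within $J$ form a $b$-cycle with $b\geq4$, or $J=\{1,\ldots,k\}$, with $k\geq3$, is not a context although all its proper subsets are. In the second case we put $b=3$.

We define a map $\mathcal{E}$ from $b$-cycle boxes to boxes of the scenario. Buttons outside $J$ give a fixed output, and buttons in $J$ use two outputs, called $0$ and $1$. In the first case, $J$ simply carries the cycle box. In the second, buttons $1$ and $2$ act as in the $3$-cycle box. Buttons $3,\ldots,k$ output uniformly random bits, conditioned on their parity being the output of its third button. This is well defined because every context misses a button of $J$. If it misses $1$ or $2$, at most two cycle buttons are needed. If it misses one of $3,\ldots,k$, the remaining ones are uniform and independent of the third cycle button.

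In the opposite direction, let $\mathcal{F}$ discard the buttons outside $J$ and merge all outputs other than $0$ into $1$. In the second case, it also reads the third cycle button as the parity of buttons $3,\ldots,k$.

Both maps are affine and preserve $\ND$ and $\NC$, and $\mathcal{F}\circ\mathcal{E}$ is the identity. Moreover, $\mathcal{F}$ computes each output context by postprocessing a single input context. Hence $\mathcal{F}^{\otimes n}$ preserves $\ND$, $\NC$, and order, and does not increase distances. Applying it to Eq.\ \eqref{eq:admissible} gives $\CF(\mathcal{E}(\bB))\geq\CF(\bB)$. For $\bB=\bB_{(1/2,0,\ldots,0)}$, Theorem \ref{thm:cycle} and Lemma \ref{lem:mono} then yield
\begin{equation}
\CF(\mathcal{E}(\bB))\geq\CF(\bB)>\RT(\bB)\geq\RT(\mathcal{E}(\bB)).
\end{equation}
By Theorem \ref{thm:dist}, $\mathcal{E}(\bB)$ is irreversible.

\emph{Part (ii).}
First we show that the support of every test $m$ contains that of a test $m_0$ with entries in $\{0,1\}$. This is an analogue of the description of bipartite measurements in Ref.\ \cite{SB10}. Evaluating Eq.\ \eqref{eq:test} on deterministic boxes gives
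\begin{equation}
\label{eq:const}
\sum_xm(x,\boldsymbol{a}_x)=1
\end{equation}
for every assignment $\boldsymbol{a}$ of outputs to all buttons, where $\boldsymbol{a}_x$ is its restriction to $x$. Two distinct buttons of $x$ occur together in no other maximal context. So the mixed second differences of $m(x,\cdot)$ all vanish, and
\begin{equation}
m(x,\boldsymbol{a}_x)=\mu_x+\sum_{i\in x}\pi_{i,x}(a_i).
\end{equation}
We may take each $\pi_{i,x}$ to have minimum zero, and then $\mu_x=\min m(x,\cdot)\geq0$. By Eq.\ \eqref{eq:const}, $\nu_i\coloneqq\sum_{x\ni i}\pi_{i,x}(a_i)$ does not depend on $a_i$, and $\sum_x\mu_x+\sum_i\nu_i=1$.

If some $\mu_x>0$, let $m_0$ choose the context $x$. Otherwise some $\nu_i>0$. For each output $a_i$ there is then a context $x\ni i$ with $\pi_{i,x}(a_i)>0$. Let $m_0$ press button $i$ and complete it to that context. In both cases $m_0$ has the required properties.

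Now consider the functionals
\begin{equation}
\label{eq:planes}
\bX\mapsto\sum_{\omega\in L}\big[m_1(\omega)-m_0(\omega)\big]X(\omega),
\end{equation}
where $L$ is any set of events, $m_0$ any test with entries in $\{0,1\}$, and $m_1$ any vertex of the polytope of tests. There are finitely many of them. The kernels of those that do not vanish identically on $\ND$ are our hyperplanes.

Suppose that a reversible contextual box $\bB$ lies on none of them. Take an optimal pair $(m,\bQ)$ and a test $m_0$ as above. Write $m$ as a mixture of vertices $m_1$, which are necessarily supported within the support of $m$. By Theorem \ref{thm:gap}, the functional in Eq.\ \eqref{eq:planes} vanishes at $\bB$ for each such $m_1$ and each level set $L=\{\omega:r(\omega)=v\}$. By assumption, it then vanishes on all of $\ND$. Multiplying by $v$, summing over $v$, and averaging over $m_1$, we obtain
\begin{equation}
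W(\bX)=\sum_\omega m_0(\omega)r(\omega)X(\omega)\quad\text{for all }\bX\in\ND.
\end{equation}
On $\bB$, the mean of $\log r$ under $m_0$ equals its mean under $m$, which is $\RT(\bB)>0$. Hence some event has $m_0(\omega)=1$ and $r(\omega)>1$. A deterministic box that gives this event probability one has $W>1$, contradicting Eq.\ \eqref{eq:witness}.

Finally, the contextual boxes form a relatively open subset of $\ND$, and finitely many proper hyperplane sections have zero volume in it. This concludes the proof.

\begin{thebibliography}{99}

\bibitem{KS67}
S. Kochen and E. P. Specker, {\it The problem of hidden variables in quantum mechanics}, J. Math. Mech. \textbf{17}, 59 (1967).

\bibitem{Raussendorf13}
R. Raussendorf, {\it Contextuality in measurement-based quantum computation}, Phys. Rev. A \textbf{88}, 022322 (2013).

\bibitem{HWVE14}
M. Howard, J. Wallman, V. Veitch, and J. Emerson, {\it Contextuality supplies the `magic' for quantum computation}, Nature \textbf{510}, 351 (2014).

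\bibitem{GHHHJKW14}
A. Grudka, K. Horodecki, M. Horodecki, P. Horodecki, R. Horodecki, P. Joshi, W. K{\l}obus, and A. W\'ojcik, {\it Quantifying contextuality}, Phys. Rev. Lett. \textbf{112}, 120401 (2014).

\bibitem{HGJKL15}
K. Horodecki, A. Grudka, P. Joshi, W. K{\l}obus, and J. {\L}odyga, {\it Axiomatic approach to contextuality and nonlocality}, Phys. Rev. A \textbf{92}, 032104 (2015).

\bibitem{ACTA18}
B. Amaral, A. Cabello, M. Terra Cunha, and L. Aolita, {\it Noncontextual wirings}, Phys. Rev. Lett. \textbf{120}, 130403 (2018); arXiv:1705.07911.

\bibitem{ABKM19}
S. Abramsky, R. S. Barbosa, M. Karvonen, and S. Mansfield, {\it A comonadic view of simulation and quantum resources}, in Proc. LICS 2019; arXiv:1904.10035.

\bibitem{Karvonen21}
M. Karvonen, {\it Neither contextuality nor nonlocality admits catalysts}, Phys. Rev. Lett. \textbf{127}, 160402 (2021).

\bibitem{SWA24}
T. Santos, R. Wagner, and B. Amaral, {\it Convexity of noncontextual wirings and how they order the set of correlations}, arXiv:2407.02120.

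\bibitem{BP10}
F. G. S. L. Brand\~ao and M. B. Plenio, {\it A reversible theory of entanglement and its relation to the second law}, Commun. Math. Phys. \textbf{295}, 829 (2010).

\bibitem{BG15}
F. G. S. L. Brand\~ao and G. Gour, {\it Reversible framework for quantum resource theories}, Phys. Rev. Lett. \textbf{115}, 070503 (2015).

\bibitem{HY24}
M. Hayashi and H. Yamasaki, {\it Generalized quantum Stein's lemma and second law of quantum resource theories}, arXiv:2408.02722.

\bibitem{Lami24}
L. Lami, {\it A solution of the generalised quantum Stein's lemma}, arXiv:2408.06410.

\bibitem{LR23}
L. Lami and B. Regula, {\it No second law of entanglement manipulation after all}, Nat. Phys. \textbf{19}, 184 (2023).

\bibitem{AQBTC13}
M. Ara\'ujo, M. T. Quintino, C. Budroni, M. Terra Cunha, and A. Cabello, {\it All noncontextuality inequalities for the $n$-cycle scenario}, Phys. Rev. A \textbf{88}, 022118 (2013).

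\bibitem{SB10}
A. J. Short and J. Barrett, {\it Strong nonlocality: a trade-off between states and measurements}, New J. Phys. \textbf{12}, 033034 (2010).

\bibitem{SW10}
A. J. Short and S. Wehner, {\it Entropy in general physical theories}, New J. Phys. \textbf{12}, 033023 (2010).

\bibitem{Gour26}
G. Gour, {\it Failure of the asymptotic equipartition property for quantum channels}, arXiv:2609.15004.

\bibitem{GJL26}
M. Gao, Z. Ji, and C. Liu, {\it A generalized Stein lemma for quantum channels}, arXiv:2609.30762.

\bibitem{Sion58}
M. Sion, {\it On general minimax theorems}, Pacific J. Math. \textbf{8}, 171 (1958).

\bibitem{vDGG05}
W. van Dam, R. D. Gill, and P. D. Gr\"unwald, {\it The statistical strength of nonlocality proofs}, IEEE Trans. Inf. Theory \textbf{51}, 2812 (2005).

\bibitem{ZGK11}
Y. Zhang, S. Glancy, and E. Knill, {\it Asymptotically optimal data analysis for rejecting local realism}, Phys. Rev. A \textbf{84}, 062118 (2011).

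\bibitem{Vorobev62}
N. N. Vorob'ev, {\it Consistent families of measures and their extensions}, Theory Probab. Appl. \textbf{7}, 147 (1962).

\bibitem{BFMY83}
C. Beeri, R. Fagin, D. Maier, and M. Yannakakis, {\it On the desirability of acyclic database schemes}, J. ACM \textbf{30}, 479 (1983).

\end{thebibliography}
\end{document}
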